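\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{problem}{Problem}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\OR}{OR}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dyn}[3]{\langle #1,\allowbreak #2,\allowbreak #3\rangle}
\newcommand{\prob}[1]{\textup{\textsc{#1}}}
\newcommand{\NCV}{\prob{NCV}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\IPL}{\mathbf{IPL}}

\title{A Short Proof of the Hardness of\\ Dynamic Core and Truss Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-core of a graph is what remains after vertices of degree less than~$k$ are repeatedly deleted. Couto and Fernandes proved that it is hard to maintain under edge updates for every $k\ge3$, and that so are $(2-\epsilon)$-approximate core values and the truss, directed and bipartite variants. For each problem they gave an unconditional lower bound and three conditional ones, from $\PP\not\subseteq\IPL$, the OMv conjecture and the SETH. We give a simpler proof of this theorem, with the same dependence on all parameters. A single gadget, a blown-up path, handles both exact and approximate cores, and a wheel handles trusses. Each of the four lower bounds then comes from evaluating one fixed circuit.
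\end{abstract}

\section{Introduction}

Cores~\cite{Seidman} and trusses are standard tools for finding the cohesive parts of a network. All the cores of a graph with $m$ edges can be computed in $\Oh(m)$ time, and one would like to spend much less than that when a single edge is inserted or deleted. The survey of Hanauer, Henzinger and Schulz~\cite{HHS} drew attention to the lack of lower bounds for this task.

Couto and Fernandes~\cite{CF} supplied such bounds. They simulate a monotone circuit, whose wires are inserted and deleted, by a dynamic graph. Their proof has separate families of gate gadgets for the exact, approximate, truss and directed problems. The purpose of this paper is to reach the same theorem with much less to construct and to check.

\subsection{Our contributions}

We reprove the main theorem of~\cite{CF}. It concerns the dynamic $k$-core for $k\ge3$, the $(2-\epsilon)$-approximation of core values, and the truss, directed and bipartite variants. For constant parameters, polynomial preprocessing time and any $\delta>0$, it rules out:
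\begin{itemize}
\item $o(\lg m/\lg\lg m)$ time per operation, unconditionally;
\item polylogarithmic time per operation, unless every problem in $\PP$ can be maintained that fast;
\item $\Oh(m^{1/2-\delta})$ update time with $\Oh(m^{1-\delta})$ query time, under the OMv conjecture;
\item $\Oh(m^{1-\delta})$ time per operation, under the SETH.
\end{itemize}
Theorem~\ref{thm:main} is the full statement, including growing parameters and partially dynamic algorithms. The separate results of~\cite{CF} on bounded algorithms, the 2-core and planarizing gadgets are not revisited.

\subsection{Our techniques}

Three changes shorten the proof.

First, one graph serves for both exact and approximate cores. For any $r\ge1$, it gives core value at least $2r+1$ to true gates and at most $r+1$ to false ones. Taking $r=1$ settles the 3-core, and taking $r$ large gives the ratio $2-\epsilon$. We start from the AND gadget in the approximation reduction of~\cite{CF}, a path of layers in which each vertex has one outgoing edge. The new step is to send enough of these edges to each receiving vertex to support it on their own. An OR-gate is then just a set of $r$ vertices, and every outgoing edge of a true gate counts towards its degree. This raises the value $2r$ of~\cite{CF} to $2r+1$, which is what makes $r=1$ work. No OR gadget, one-way gadget or fan-out tree remains.

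Second, the truss reduction is assembled from copies of one gadget. A wheel lies in the 4-truss as soon as one of its triangles does, and this replaces the edge-by-edge inspection of AND and OR gadgets.

Third, the circuit is fixed and only its inputs change, as in~\cite{MSVT,MP}. Since negations can be removed once and for all, each lower bound only requires writing down the function to be computed. The sparsification lemma is no longer needed.

\subparagraph*{Organization.}
Section~\ref{sec:prelim} has the definitions. Section~\ref{sec:red} turns circuits into graphs, and Section~\ref{sec:hard} derives the lower bounds. Section~\ref{sec:concl} closes with a remark on degeneracy.

\subsection{Related work}

\subparagraph*{Circuits and cores.}
Simulating circuits by cores goes back to Anderson and Mayr~\cite{AM}, who proved $\PP$-completeness of the static problem and of its approximation within any ratio below~2. Besides the layered path, we borrow from~\cite{CF} the protection of an edge by a $K_4$ and the raising of thresholds by extra vertices. Our directed and bipartite reductions are minor variants of theirs.

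\subparagraph*{Dynamic lower bounds.}
Miltersen et al.~\cite{MSVT} studied circuit value under one-bit changes. Majewski and Pilipczuk~\cite{MP} used a fixed circuit with changing inputs to prove a SETH-based bound for $(2-\epsilon)$-approximate degeneracy, which is the largest core value. They pass through orthogonal vectors and circuits of fan-out two, and build on a reduction from~\cite{PST}. Their theorem does not cover the variants or the other three bounds. Section~\ref{sec:hard} uses three known devices: rollback~\cite{AW}, cutting a matrix into blocks~\cite{HKNS}, and taking the OR of a circuit over partial assignments~\cite{Williams}.

\subparagraph*{Approximation algorithms.}
De Man et al.~\cite{DDGW} maintain $(2+\epsilon)$-approximate core values in logarithmic amortized time for fixed~$\epsilon$, so the constant 2 in the polynomial lower bounds cannot be increased.

\subparagraph*{The SETH.}
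A recent preprint~\cite{ETH} announces that the exponential time hypothesis, a consequence of the SETH, is false. We make no use of this. Our reduction speeds up the satisfiability of arbitrary polynomial-size circuits, so it needs only the hardness of that more general problem. Data structure lower bounds were based on circuit satisfiability before, for example in~\cite{CDG}.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple. We write $n$ for the number of vertices and $m$ for the largest number of edges or arcs present at any time. To \emph{join} two vertex sets is to add all edges between them.

\subparagraph*{Core decomposition problems.}
The \emph{$k$-core} is the largest subgraph of minimum degree at least~$k$. The \emph{$k$-truss} is the largest subgraph in which every edge lies in at least $k-2$ triangles. The \emph{core value} $K_v$ of a vertex~$v$ is the largest $k$ whose $k$-core contains~$v$, and the \emph{truss value} of an edge is defined likewise. The \emph{$(k,\ell)$-core} of a digraph is its largest subgraph with all in-degrees at least~$k$ and all out-degrees at least~$\ell$. The \emph{$(k,\ell)$-bcore} of a bipartite graph with sides $A$ and $B$ is its largest subgraph with degrees at least $k$ in~$A$ and at least $\ell$ in~$B$.

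\begin{lemma}\label{lem:universal}
Adding a universal vertex, that is, one adjacent to all others, raises the core value of every old vertex and the truss value of every old edge by exactly one.
\end{lemma}
\begin{proof}
Deleting the new vertex from a subgraph costs each vertex at most one neighbor and each edge at most one triangle. Conversely, a subgraph of minimum degree~$d$ has at least $d+1$ vertices, so with the new vertex it has minimum degree at least $d+1$. If each edge of a subgraph without isolated vertices lies in at least $d$ triangles, then its degrees are at least $d+1$. So with the new vertex each edge, old or new, lies in at least $d+1$ triangles.
\end{proof}

\subparagraph*{Dynamic graph problems.}
Updates insert or delete an edge or arc. In \prob{CoreValue} and \prob{TrussValue}, a query asks for the value of a given vertex or edge. In \prob{$k$-Core}, \prob{$k$-Truss}, \prob{$(k,\ell)$-Core} and \prob{$(k,\ell)$-BCore}, it asks whether one vertex or edge, fixed in advance, lies in the subgraph named. A \emph{fully dynamic} algorithm accepts both kinds of update. A \emph{partially dynamic} one accepts only insertions or only deletions.

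Time $\dyn{p}{u}{q}$ means time $p$ for preprocessing, $u$ per update and $q$ per query. The bound is \emph{amortized} if preprocessing, $X$ updates and $Y$ queries take $\Oh(p+Xu+Yq)$ time in total. The definition in~\cite{CF} allows a further $\Oh(m(u+q))$ time. This makes no difference here, because $p$ will be an arbitrary polynomial.

\subparagraph*{Approximation variants.}
In \prob{$\alpha$-ApproxCoreValue}, a query about the fixed vertex $v$ returns a number in $[\alpha_1K_v,\alpha_2K_v]$, where $\alpha_1\le1\le\alpha_2$ are fixed and $\alpha_2/\alpha_1=\alpha$. The answer distinguishes $K_v\le X$ from $K_v\ge Y$ whenever $\alpha<Y/X$.

\section{Reductions from circuit value to core decomposition}\label{sec:red}

A \emph{circuit} is an acyclic network of inputs, NOT-gates, and AND- and OR-gates of fan-in at most two, with a designated output gate. Inputs count as gates, the \emph{size} is the number of gates, and fan-out is unrestricted. Constants are available as $x\wedge\neg x$ and $x\vee\neg x$. If there is a wire from $g$ to~$h$, then $h$ \emph{reads}~$g$ and is a \emph{reader} of~$g$. A circuit is \emph{normal} if it has no NOT-gates and
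\begin{itemize}
\item every AND-gate reads two distinct OR-gates;
\item every OR-gate reads one or two gates, each an input or an AND-gate, and has at most one reader;
\item every input and every AND-gate has at least one reader.
\end{itemize}

\begin{lemma}\label{lem:normal}
A circuit $C$ of size $N$ with $t$ inputs can be turned, in polynomial time, into a normal circuit of size $\Oh(N)$ with $2t$ inputs whose value on $(x_1,\neg x_1,\dots,x_t,\neg x_t)$ is $C(x_1,\dots,x_t)$.
\end{lemma}
\begin{proof}
Remove the NOT-gates by computing every gate together with its negation, using De Morgan's laws~\cite{Goldschlager}. Rewrite $y\wedge z$ as $\OR(y)\wedge\OR(z)$ and $y\vee z$ as $\OR(y,z)\wedge\OR(y,z)$, where each $\OR$ written is a new gate. Finally, give each input or AND-gate $x$ a new reader $\OR(x)$.
\end{proof}

\begin{problem}[Normal circuit value (\NCV)]
A normal circuit and values for its inputs are given. An update flips one input, and a query asks whether the output gate is true.
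\end{problem}

In the partially dynamic versions of \NCV, all flips go in the same direction.

Fix a normal circuit of size~$N$ and a topological order of its gates. In each graph below, every input owns a set of edges, its \emph{switch}, which is present exactly when that input is true. No other edge ever changes.

\subsection{Exact and approximate core decomposition}

\begin{proposition}\label{prop:core}
For every $r\ge1$ there is a graph $G_r$, with $\Oh(Nr^3)$ edges and switches of $r^2$ edges, in which each gate has a nonempty set of vertices, and
\[
K_v\ge 2r+1\ \text{ if $v$ belongs to a true gate},\qquad
K_v\le r+1\ \text{ if $v$ belongs to a false gate}.
\]
\end{proposition}

\begin{proof}
A \emph{layer} is a set of $r$ new vertices. Build $G_r$ as follows (Figure~\ref{fig:gadgets}).
\begin{enumerate}
\item Each OR-gate $g$ gets one layer $L_g$.
\item Each other gate $x$ gets, for every vertex $v$ of every reader of~$x$, three layers joined to~$v$. Put all the layers of $x$ in a row and join consecutive ones. This is the \emph{chain} of~$x$.
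\item If $x=g\wedge h$, join the first layer of its chain to $L_g$ and the last to~$L_h$. If $x$ is an input, its switch joins the first layer to the last.
\end{enumerate}
There are $\Oh(Nr)$ layers, each accounting for $\Oh(r^2)$ edges.

Consider the subgraph induced by the vertices of the true gates. A vertex of a true OR-gate has $3r\ge2r+1$ neighbors in the chain of a true gate that it reads. A vertex in the chain of a true gate has a layer of a true gate on each side, by steps 2 and~3. It has one more neighbor in a reader, which is an OR-gate and hence true. So this subgraph has minimum degree at least $2r+1$.

Now let $H$ be the $(r+2)$-core, and suppose that $g$ is the first false gate with a vertex in~$H$. If $g$ is an OR-gate, the gates it reads are false, so they miss~$H$. This leaves a vertex of $L_g$ with at most $r$ neighbors in~$H$, those in the chain of the reader of~$g$. Otherwise, the chain of $g$ has an end beyond which it is not joined to any vertex of~$H$: either its switch is absent, or $g$ reads a false gate. Walk from that end to the first layer that meets~$H$. A vertex there has at most $r+1$ neighbors in~$H$, namely $r$ in the next layer and one in a reader. Both cases contradict the definition of~$H$.
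\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.68,
  v/.style={circle,fill,inner sep=1.5pt},
  o/.style={circle,draw,fill=white,inner sep=2pt}]
\node[o,label=below:$L_g$] (p0) at (0,0) {};
\node[o,label=below:$L_h$] (p7) at (7,0) {};
\foreach \i in {1,...,6} {\node[v] (p\i) at (\i,0) {};}
\draw (p0)--(p1)--(p2)--(p3)--(p4)--(p5)--(p6)--(p7);
\node[o] (a) at (2,1.5) {};
\node[o] (b) at (5,1.5) {};
\foreach \i in {1,2,3} {\draw (a)--(p\i);}
\foreach \i in {4,5,6} {\draw (b)--(p\i);}
\begin{scope}[shift={(8.5,0)}]
\node[o] (d) at (2,1.5) {};
\foreach \i in {1,2,3} {\node[v] (q\i) at (\i,0) {}; \draw (d)--(q\i);}
\draw (q1)--(q2)--(q3);
\draw[dashed] (q1) to[bend right=55] (q3);
\end{scope}
\begin{scope}[shift={(16,.5)}]
\node[v] (hub) at (0,0) {};
\foreach \i in {0,...,5} {\node[v] (w\i) at ({30+60*\i}:1.4) {}; \draw (hub)--(w\i);}
\draw[very thick] (w2)--node[left]{$e_x$}(w3);
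\draw[very thick] (w5)--node[right]{$e_g$}(w0);
\draw[double] (w0)--(w1)--(w2);
\draw[double] (w3)--(w4)--(w5);
\end{scope}
\end{tikzpicture}
\caption{Left: the chain of $g\wedge h$ with two readers, for $r=1$. Hollow vertices belong to OR-gates. Middle: an input with one reader, its switch dashed. Right: a wheel through two gates. Each double edge lies in its own~$K_4$.}
\label{fig:gadgets}
\end{figure}

\subsection{Truss decomposition}

\begin{proposition}\label{prop:truss}
There is a graph with $\Oh(N)$ edges and one-edge switches in which each gate $g$ has an edge $e_g$ that lies in the $4$-truss if and only if $g$ is true.
\end{proposition}

\begin{proof}
Start with pairwise disjoint edges~$e_g$. To build a \emph{wheel through} two or more gates, link their edges into a cycle, the \emph{rim}, by paths of length two with new middle vertices. Add a new \emph{hub} with a \emph{spoke} to every rim vertex. Then complete each edge of the linking paths to a $K_4$ with two new vertices.

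Each input or AND-gate $x$ gets two wheels, both through $x$ and all its readers. If $x=g\wedge h$, the first wheel also goes through $g$ and~$h$. If $x$ is an input, one spoke of the first wheel is its switch.

Consider the union of all the added $K_4$'s and the wheels of the true gates. These wheels go only through true gates. Every true gate has two of them through it, either its own or those of a true gate that it reads. So its edge lies in two triangles of the union, as does every spoke in the union and every edge of a~$K_4$. Hence the union is contained in the 4-truss~$H$.

For the converse, note that the only edges among the ends of the $e_g$ are the $e_g$ themselves, so rims have no chords. A spoke therefore lies in at most two triangles, those with the neighboring spokes. If $H$ contains one triangle at a hub, then going around the rim shows that it contains the complete wheel. Moreover, the only common neighbors of the ends of $e_g$ are hubs. So $e_g\in H$ implies that $H$ contains two complete wheels through~$g$.

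Suppose that $g$ is the first false gate with $e_g\in H$. If $g$ is an OR-gate, every wheel through it, except one belonging to its reader, also goes through a gate that $g$ reads, which is false and earlier. Otherwise only two wheels go through~$g$, and the first lacks its switch or goes through an earlier false gate. In both cases $H$ contains at most one complete wheel through~$g$, a contradiction.
\end{proof}

\subsection{Directed core decomposition}

\begin{proposition}\label{prop:directed}
For $k\ge3$ and $\ell\ge2$, there is a digraph with $\Oh((N+k+\ell)(k+\ell))$ arcs and one-arc switches in which each gate is a vertex that lies in the $(k-1,\ell-2)$-core if and only if it is true.
\end{proposition}

\begin{proof}
Take the circuit itself, with its wires as arcs. Add a complete digraph $Z$ on $k+\ell$ vertices and all arcs from the gates to~$Z$. Each AND-gate receives $k-3$ arcs from~$Z$, and every other gate receives $k-2$. The switch of an input is one more arc from~$Z$. Since $Z$ lies in the core, a gate does so exactly when at least $k-1$ of its in-neighbors do. By induction along the topological order, this happens exactly when the gate is true.
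\end{proof}

\subsection{Bipartite core decomposition}

\begin{proposition}\label{prop:bipartite}
For $k\ge3$ and $\ell\ge2$, there is a bipartite graph with $\Oh(N(k+\ell)+k\ell)$ edges and two-edge switches in which each gate has a vertex that lies in the $(k,\ell)$-bcore if and only if the gate is true.
\end{proposition}

\begin{proof}
Subdivide every edge of~$G_1$, putting the vertices of $G_1$ in~$A$ and the subdividing vertices in~$B$. A switch now consists of both halves of its edge. Add a complete bipartite graph $Z$ with $\ell$ vertices in $A$ and $k$ in~$B$. Give every other vertex of $A$ exactly $k-3$ neighbors in~$Z$, and every other vertex of $B$ exactly $\ell-2$. Since $Z$ lies in the bcore, the rest of the bcore is the largest subgraph of the subdivision with degrees at least 3 in~$A$ and 2 in~$B$. This is the subdivided 3-core of~$G_1$, and Proposition~\ref{prop:core} applies.
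\end{proof}

\section{Hardness results}\label{sec:hard}

We prove four lower bounds for \NCV{} on circuits of size~$N$, and then transfer them to graphs. By Lemma~\ref{lem:normal}, a fully dynamic algorithm for \NCV{} can maintain the value of any circuit, with two updates per flip. The next lemma covers partially dynamic algorithms too.

\begin{lemma}\label{lem:online}
Suppose that fully (partially) dynamic \NCV{} can be solved in $\dyn{\poly(N)}{\Oh(N^\mu)}{\Oh(N^\nu)}$ amortized (worst-case, resp.) time, with $\mu,\nu\ge0$. Then any circuit of size at most $N$ with $t$ inputs can be evaluated online on $Q$ assignments in total time $\poly(N)+\Oh(Q(tN^\mu+N^\nu))$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:normal}. A fully dynamic algorithm needs at most $2t$ updates and one query per assignment. For a partially dynamic one, preprocess with all $2t$ inputs false, or all true, according to the direction of the flips allowed. Each assignment is reached by $t$ updates. Log the memory writes of these updates and of the query, and undo them afterwards within the same time bound.
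\end{proof}

\subsection{Computational complexity lower bounds}

A language is in $\IPL$~\cite{MSVT} if, after polynomial preprocessing, the membership of a string can be maintained in polylogarithmic time per bit flip. We use the classical fact that, for every language in~$\PP$, a circuit deciding it on $t$-bit strings can be built in $\poly(t)$ time~\cite{GHR}.

\begin{theorem}\label{thm:ipl}
If fully dynamic \NCV{} can be solved in $\dyn{\poly(N)}{\polylog N}{\polylog N}$ worst-case time, then $\PP\subseteq\IPL$.
\end{theorem}
\begin{proof}
Maintain the value of that circuit. Each flip takes $\polylog(\poly(t))=\polylog t$ time.
\end{proof}

\subsection{OMv-based lower bounds}

The OMv conjecture says that, for every $\gamma>0$, no algorithm with error probability at most $1/3$ multiplies a Boolean $t\times t$ matrix $M$ by $t$ vectors, arriving online, in total time $\Oh(t^{3-\gamma})$. Henzinger et al.~\cite[Theorem~2.7]{HKNS} showed that it implies the same lower bound for computing the Boolean product $y^\top Mz$ for $t$ pairs $(y,z)$ arriving online.

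\begin{theorem}\label{thm:omv}
If, for some $\delta>0$, fully (partially) dynamic \NCV{} can be solved in $\dyn{\poly(N)}{\Oh(N^{1/2-\delta})}{\Oh(N^{1-\delta})}$ amortized (worst-case, resp.) time, then the OMv conjecture is false.
\end{theorem}
\begin{proof}
We may assume $\delta\le1/2$. Cut $M$ into $\Oh(t^2/b^2)$ blocks with at most $b$ rows and columns. The product $y^\top Mz$ is the OR, over all blocks~$W$, of
\[
\bigvee_{(i,j)\in W:\ M_{ij}=1} (y_i\wedge z_j).
\]
This is a circuit of size $\Oh(b^2)$ with at most $2b$ inputs. By Lemma~\ref{lem:online}, its $t$ evaluations take $\Oh(b^a+tb^{2-2\delta})$ time for some constant $a\ge1$. With $b=\lceil t^{1/a}\rceil$, all blocks together take $\Oh(t^3/b^{2\delta})=\Oh(t^{3-2\delta/a})$ time.
\end{proof}

\subsection{SETH-based lower bounds}

The SETH~\cite{IP} says that there is no $\gamma>0$ such that, for every fixed clause width, the satisfiability of CNF formulas on $t$ variables can be decided in $\Oh^*(2^{(1-\gamma)t})$ time. Here $\Oh^*$ hides polynomial factors. Such formulas have $\poly(t)$ distinct clauses, so they are circuits of polynomial size.

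\begin{theorem}\label{thm:seth}
Suppose that, for some $\delta>0$, fully (partially) dynamic \NCV{} can be solved in $\dyn{\poly(N)}{\Oh(N^{1-\delta})}{\Oh(N^{1-\delta})}$ amortized (worst-case, resp.) time. Then there is a $\gamma>0$ such that the satisfiability of circuits of any polynomial size with $t$ inputs can be decided in $\Oh^*(2^{(1-\gamma)t})$ time. In particular, the SETH is false.
\end{theorem}
\begin{proof}
We may assume $\delta\le1$. Let the $\poly(N)$ term of Lemma~\ref{lem:online} be $\Oh(N^a)$ with $a\ge1$, and let $\beta=1/(2a)$. Write the given circuit as $F(y,z)$, where $y$ consists of $\lfloor\beta t\rfloor$ of its inputs. Then
\[
\bigvee_{y\in\{0,1\}^{\lfloor\beta t\rfloor}} F(y,z)
\]
is a circuit in $z$ of size $N=\Oh^*(2^{\beta t})$. Evaluating it on every $z$ decides whether $F$ is satisfiable. This takes time $\Oh^*(N^a+2^{(1-\beta)t}N^{1-\delta})=\Oh^*(2^{t/2}+2^{(1-\beta\delta)t})$, so $\gamma=\beta\delta$ works.
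\end{proof}

\subsection{Unconditional lower bounds}

In the cell probe model, time is the number of memory cells accessed. Fredman and Saks~\cite{FS} proved that, with cells of $\Oh(\lg t)$ bits, maintaining bits $x_1,\dots,x_t$ under flips and queries for prefix parities $x_1\oplus\dots\oplus x_i$ requires $\Omega(\lg t/\lg\lg t)$ time for some operation.

\begin{theorem}\label{thm:probe}
With cells of $\Oh(\lg N)$ bits, fully dynamic \NCV{} cannot be solved in $o(\lg N/\lg\lg N)$ worst-case time per update and query.
\end{theorem}
\begin{proof}
The function
\[
\bigvee_{i=1}^{t} \bigl(z_i\wedge(x_1\oplus\dots\oplus x_i)\bigr)
\]
has a circuit of size $\Theta(t)$, as each prefix parity extends the previous one. Maintain its value with all $z_i$ false. To learn the $i$-th prefix parity, flip~$z_i$, query, and flip it back. The assumed algorithm would thus contradict~\cite{FS}.
\end{proof}

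\subsection{Core decomposition lower bounds}

We can now state and prove the main theorem. Its parameters $k$, $\ell$ and $1/\epsilon$ need not be constant. They may grow polynomially with~$s$, provided that $k=\Oh(s)$ in~(ii) and $k+\ell=\Oh(s)$ in~(iv). Outside this range, either the graph cannot be read in the preprocessing time, or it has too few edges for the core or truss to be nonempty.

\begin{theorem}[Couto and Fernandes~\cite{CF}]\label{thm:main}
Let $0<\epsilon\le1$, $\delta>0$, $k\ge3$ and $\ell\ge2$. Take any of the following problems, with the indicated value of~$s$:
\begin{enumerate}
\item[(i)] \prob{CoreValue} or \prob{TrussValue}, with $s=m$;
\item[(ii)] \prob{$k$-Core} or \prob{$(k+1)$-Truss}, with $s=m/k$;
\item[(iii)] \prob{$(2-\epsilon)$-ApproxCoreValue}, with $s=m\epsilon^3$;
\item[(iv)] \prob{$(k-1,\ell-2)$-Core}, with $s=m/(k+\ell)$;
\item[(v)] \prob{$(k,\ell)$-BCore}, with $s=m/(k\ell)$.
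\end{enumerate}
Let $c=\epsilon^2$ in (iii) and $c=1$ otherwise. The problem has no algorithm that is
\begin{enumerate}
\item[(a)] fully dynamic with $\dyn{\poly(s)}{o(c\frac{\lg s}{\lg\lg s})}{o(\frac{\lg s}{\lg\lg s})}$ worst-case time, in the cell probe model with cells of $\Oh(\lg n)$ bits;
\item[(b)] fully dynamic with $\dyn{\poly(s)}{\Oh(c\polylog s)}{\polylog s}$ worst-case time, unless $\PP\subseteq\IPL$;
\item[(c)] fully (partially) dynamic with $\dyn{\poly(s)}{\Oh(cs^{1/2-\delta})}{\Oh(s^{1-\delta})}$ amortized (worst-case, resp.) time, unless the OMv conjecture is false;
\item[(d)] fully (partially) dynamic with $\dyn{\poly(s)}{\Oh(cs^{1-\delta})}{\Oh(s^{1-\delta})}$ amortized (worst-case, resp.) time, unless the SETH is false.
\end{enumerate}
\end{theorem}

\begin{proof}
Case (i) follows from (ii) with $k=3$. In the other cases, given a normal circuit of size~$N$, we choose a graph in which one query, on a vertex or edge of the output gate, reveals the value of the circuit.

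For (ii), add $k-3$ universal vertices to $G_1$ or to the graph of Proposition~\ref{prop:truss}, and apply Lemma~\ref{lem:universal}. The result has $\Oh((N+k)k)$ edges. For (iii), take $G_r$ with $r=\lceil1/\epsilon\rceil$, so that $(2r+1)/(r+1)>2-\epsilon$. For (iv) and (v), use Propositions~\ref{prop:directed} and~\ref{prop:bipartite}.

In every case $s=\Oh(N)$, and adding isolated edges makes $s=\Theta(N)$. The graph is built in $\poly(N)$ time, so $\lg n=\Oh(\lg N)$. Each switch has $\Oh(1/c)$ edges, which are all inserted when its input becomes true and all deleted when it becomes false. An algorithm as in (a), (b), (c) or (d) therefore gives an algorithm of the same kind for \NCV{}, with $N$ in place of~$s$ and without the factor~$c$. Theorems~\ref{thm:probe}, \ref{thm:ipl}, \ref{thm:omv} and~\ref{thm:seth}, respectively, finish the proof.
\end{proof}

\section{Conclusion}\label{sec:concl}

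Chains and wheels are the only gadgets that Theorem~\ref{thm:main} requires. Chains also give a gap for degeneracy, the problem studied in~\cite{MP}, if the output is fed back to the inputs as in the unboundedness proof of~\cite{CF}. Assume that the output is an AND-gate. Instead of closing the chain of an input on itself, join its ends to two new OR-gates that read the output, and let one of these two joins be the switch. If the output is true, count the new gates as true, and the proof of Proposition~\ref{prop:core} gives a nonempty $(2r+1)$-core. If it is false, that proof shows that the output misses the $(r+2)$-core. Then so do the new gates, and then, in topological order, all the others. The degeneracy is thus at least $2r+1$ or at most $r+1$, according to the value of the circuit.

\begin{thebibliography}{99}\small

\bibitem{AW} A.~Abboud and V.~Vassilevska Williams. Popular conjectures imply strong lower bounds for dynamic problems. In \emph{FOCS}, pages 434--443, 2014.

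\bibitem{AM} R.~Anderson and E.~W. Mayr. A P-complete problem and approximations to it. Technical report, Stanford University, 1984.

\bibitem{CDG} L.~Chen, E.~D. Demaine, Y.~Gu, V.~Vassilevska Williams, Y.~Xu and Y.~Yu. Nearly optimal separation between partially and fully retroactive data structures. arXiv:1804.06932, 2018.

\bibitem{CF} Y.~S. Couto and C.~G. Fernandes. Hardness of dynamic core and truss decompositions. arXiv:2509.13584. Preliminary version in \emph{WAOA}, pages 64--80, 2025.

\bibitem{DDGW} Q.~De Man, L.~Dhulipala, K.~N. Gowda and Z.~Wang. Batch-dynamic coreness and applications with logarithmic work via balanced pressures. arXiv:2611.24905, 2026.

\bibitem{FS} M.~Fredman and M.~Saks. The cell probe complexity of dynamic data structures. In \emph{STOC}, pages 345--354, 1989.

\bibitem{Goldschlager} L.~M. Goldschlager. The monotone and planar circuit value problems are log space complete for P. \emph{SIGACT News}, 9(2):25--29, 1977.

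\bibitem{GHR} R.~Greenlaw, H.~J. Hoover and W.~L. Ruzzo. \emph{Limits to Parallel Computation: P-Completeness Theory}. Oxford University Press, 1995.

\bibitem{HHS} K.~Hanauer, M.~Henzinger and C.~Schulz. Recent advances in fully dynamic graph algorithms -- a quick reference guide. \emph{ACM J. Exp. Algorithmics}, 27:1--45, 2022.

\bibitem{HKNS} M.~Henzinger, S.~Krinninger, D.~Nanongkai and T.~Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. In \emph{STOC}, pages 21--30, 2015.

\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. Syst. Sci.}, 62(2):367--375, 2001.

\bibitem{MP} K.~Majewski and M.~Pilipczuk. SETH-based lower bound for dynamic degeneracy. arXiv:2609.16303, 2026.

\bibitem{MSVT} P.~B. Miltersen, S.~Subramanian, J.~S. Vitter and R.~Tamassia. Complexity models for incremental computation. \emph{Theoret. Comput. Sci.}, 130(1):203--236, 1994.

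\bibitem{ETH} OpenAI. The exponential time hypothesis is false. Preprint, \url{https://github.com/openai/math}, October 2026.

\bibitem{PST} M.~Pilipczuk, S.~Siebertz and S.~Toru\'nczyk. Parameterized circuit complexity of model checking first-order logic on sparse structures. arXiv:1805.03488, 2018.

\bibitem{Seidman} S.~B. Seidman. Network structure and minimum degree. \emph{Social Networks}, 5(3):269--287, 1983.

\bibitem{Williams} R.~Williams. Nonuniform ACC circuit lower bounds. \emph{J. ACM}, 61(1):2:1--2:32, 2014.

\end{thebibliography}

\end{document}
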